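\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defin}{Definition}[section]
\newtheorem{theo}[defin]{Theorem}
\newtheorem{rem}[defin]{Remark}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}

\begin{document}
\title{\Large Admissible ratios for partitions of\\
three spherical measures by 2-fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $2$-fan cuts the plane or the $2$-sphere into two angular sectors.
B\'ar\'any and Matou\v sek asked for which $a\in(0,1)$ any three
probability measures admit a sector of measure $a$ in each of them, and
proved that $a=\frac13,\frac12,\frac23$ have this property. A preprint of
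\v Zivaljevi\'c asserts that every $a$ has it. We show that this assertion
is false and solve the problem completely. Both on the sphere and in the
plane, the admissible values are exactly
$\frac14,\frac13,\frac12,\frac23,\frac34$. The two new values come from a
parity argument for the dihedral group of order $8$. All other values are
excluded by a duality argument, which turns a partition theorem for three
measures into a fractional tiling of the plane by the common sectors of two
measures.
\end{abstract}

\section{Introduction}

A $k$-fan on $S^2$ is a family of $k$ great semicircles joining a point $x$
to its antipode. It divides the sphere into sectors
$\sigma_1,\ldots,\sigma_k$, listed counterclockwise around $x$. We identify
$\R^2$ with the open upper hemisphere by central projection. The trace of a
fan on $\R^2$ is then a family of rays with a common origin, or a family of
parallel lines if $x$ is on the equator.

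By a {\em mass} we mean a Borel probability measure on $S^2$ which vanishes
on every great circle. A mass is {\em proper} if it is positive on nonempty
open sets, and {\em planar} if it is concentrated on $\R^2$. Let
$\alpha=(\alpha_1,\ldots,\alpha_k)$ have positive entries with sum $1$. A
$k$-fan is an {\em $\alpha$-partition} of a mass $\mu$ if
$\mu(\sigma_i)=\alpha_i$ for all $i$.

\begin{defin}
$\A_{m,k}$ is the set of those $\alpha$ for which any $m$ proper masses have
a common $\alpha$-partition by a $k$-fan.
\end{defin}

\noindent
{\bf Problem} (\cite{BM01}): Determine the set $\A_{m,k}$.

\medskip
We treat $2$-fans, for which $m=3$ is the critical number of measures.
B\'ar\'any and Matou\v sek \cite{BM01} proved that
\begin{equation}\label{eqn:BM}
\textstyle
\{(\frac12,\frac12),(\frac13,\frac23),(\frac23,\frac13)\}\subseteq\A_{3,2}.
\end{equation}
The main theorem of \v Zivaljevi\'c's preprint \cite{Ziv} states that
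$\A_{3,2}$ contains $(a,1-a)$ for all $0<a<1$, although the later paper
\cite{BVZ} lists only the vectors (\ref{eqn:BM}) as known. The case
$a=\frac12$ has been extended to $d+1$ measures in $\R^d$ by Schnider
\cite{Sch} and by Sober\'on and Takahashi \cite{ST}. Akopyan and Karasev
\cite{AK} showed that a {\em convex set} containing the fraction $a$ of each
of $d+1$ measures in $\R^d$ always exists if and only if $1/a$ is an integer.
Neither half of their theorem decides our problem, since a sector need not be
convex and a convex set need not be a sector. See \cite{RS} for a survey.

\medskip
The result of the present paper, Theorem~\ref{thm:main}, is that
\[
\textstyle
\A_{3,2}=\bigl\{(a,1-a)\mid a\in\{\frac14,\frac13,\frac12,\frac23,\frac34\}\bigr\},
\]
and that the planar problem has the same answer. In particular the main
theorem of \cite{Ziv} holds for five values of $a$ and fails for all others.
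The error in its proof is located in Remark~\ref{rem:error}.

Sections~\ref{sec:balanced}--\ref{sec:lines} prepare the negative part of the
theorem and Section~\ref{sec:equiv} the positive part.
Section~\ref{sec:poly} can be read on its own. It gives counterexamples with
polynomial densities for all $a<\frac12$ such that $1/a$ is not an integer.

\section{Sectors and balanced measures}\label{sec:balanced}

Let $V_2(\R^3)\cong SO(3)$ be the manifold of orthonormal $2$-frames. A
{\em sector} is a triple $W=(x,y,\beta)\in V_2(\R^3)\times[0,2\pi]$. The same
letter denotes the closed set swept out when the semicircle leaving $x$ in
the direction $y$ is turned counterclockwise around $x$ through $\beta$. We
call $x$ the {\em apex} and $\beta$ the {\em angle} of $W$. The initial and
final semicircles are its {\em first} and {\em second side}. Replacing $x$ by
$-x$ and exchanging the sides gives a sector $\iota W$ with the same
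underlying set. We often use the following fact.

\begin{itemize}
\item[${\bf F}$] If masses $\mu_n$ converge weakly to a mass $\mu$ and
$W_n\to W$, then $\mu_n(W_n)\to\mu(W)$.
\end{itemize}

Indeed, $\mu_n(W)\to\mu(W)$ because $\mu(\partial W)=0$. The symmetric
difference of $W_n$ and $W$ eventually lies in any given closed neighborhood
$K$ of the sides of $W$, and $\limsup\mu_n(K)\le\mu(K)$ is as small as we
wish.

Let $\W$ be the compact space of sectors with apex in the closed upper
hemisphere. If the apex of $W\in\W$ is in $\R^2$, the sides of $W$ appear in
the plane as rays. Otherwise each side meets the plane in a whole line or not
at all. Throughout Sections~\ref{sec:balanced}--\ref{sec:lines} we fix a
number
\begin{equation}\label{eqn:a}
\textstyle
0<a<\frac12,\quad a\ne\frac13,\frac14,\qquad
\mbox{so that}\quad ja\notin\Z\quad\mbox{for } j=1,2,3,4 .
\end{equation}
Our aim is to refute the following hypothesis.

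\begin{itemize}
\item[${\bf H}_a$] For any three planar masses with smooth positive densities
on $\R^2$, some $W\in\W$ has measure $a$ in all three.
\end{itemize}

For planar masses $\mu_1,\mu_2$ define the compact set
\[
Z(\mu_1,\mu_2):=\{W\in\W\mid \mu_1(W)=\mu_2(W)=a\}.
\]

\begin{defin}
A Borel probability measure $m$ on $\W$ is {\em balanced} if
$\int\lambda(W)\,dm(W)=a$ for every planar mass $\lambda$.
\end{defin}

Thus a balanced measure is a fractional tiling of the plane by sectors. By
${\bf F}$, it is enough to test masses $\lambda$ with smooth, compactly
supported densities, and weak limits of balanced measures are balanced. If
$m$ is balanced, then by linearity
\begin{equation}\label{eqn:signed}
\int\nu(W)\,dm(W)=0
\end{equation}
for every finite signed measure $\nu$ on $\R^2$ such that $\nu(\R^2)=0$ and
$|\nu|$ vanishes on lines.

\begin{prop}\label{prop:dual}
If ${\bf H}_a$ holds, then for all planar masses $\mu_1,\mu_2$ there is a
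balanced measure supported on $Z(\mu_1,\mu_2)$.
\end{prop}

\begin{pf}
Suppose first that $\mu_1,\mu_2$ have smooth positive densities, and put
$Z=Z(\mu_1,\mu_2)$. For $f\in C_c^\infty(\R^2)$ let
$h_f(W)=\int_Wf-a\int_{\R^2}f$. For small $\eta>0$ the normalization of
$\mu_1+\eta f\,dz$ is a mass $\mu_3$ with a smooth positive density. A sector
provided by ${\bf H}_a$ for $\mu_1,\mu_2,\mu_3$ belongs to $Z$ and is a zero
of $h_f$. So the linear subspace $\{h_f|_Z\}$ of $C(Z)$ misses the open
convex cone of strictly positive functions. By the theorems of Hahn--Banach
and Riesz, some probability measure on $Z$ annihilates all $h_f$. This
measure is balanced.

In general, approximate $\mu_1,\mu_2$ weakly by masses with smooth positive
densities and take a weak limit point of the corresponding balanced measures.
By ${\bf F}$ it is supported on $Z(\mu_1,\mu_2)$.
\end{pf}

In a fractional tiling the sides lying on a fixed line have to cancel.

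\begin{prop}\label{prop:line}
Let $m$ be balanced, let $\ell\subset\R^2$ be a line and $E\subseteq\ell$ a
Borel set. Then
\[
m\{\mbox{apex in $E$, first side on $\ell$}\}=
m\{\mbox{apex in $E$, second side on $\ell$}\}.
\]
\end{prop}

\begin{pf}
Choose positively oriented Cartesian coordinates $(s,t)$ with
$\ell=\{t=0\}$. Given $\psi\in C_c^\infty(\R)$, apply (\ref{eqn:signed}) to
the measure $\nu_\eta$ with density
$\eta^{-1}\psi'(s)\,{\rm sgn}(t)\,{\bf 1}_{|t|<\eta}$. The numbers
$\nu_\eta(W)$ are uniformly bounded, and as $\eta\to0$
\[
\nu_\eta(W)\longrightarrow\int\psi'(s)J_W(s)\,ds,\qquad
J_W(s):={\bf 1}_W(s,0+)-{\bf 1}_W(s,0-).
\]
Except for finitely many $s$, the jump $J_W$ is a sum of contributions of the
sides of $W$ lying on $\ell$. A first side which is a ray starting at
$(s_0,0)$ contributes ${\bf 1}_{s>s_0}$ or $-{\bf 1}_{s<s_0}$, according to
its direction. In both cases it adds $-\psi(s_0)$ to the limit. Likewise a
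second side starting at $(s_0,0)$ adds $\psi(s_0)$. A side which is the whole
line contributes a constant to $J_W$ and nothing to the limit. By dominated
convergence, the two measures on $\ell$ appearing in the statement give the
same integral to every $\psi$.
\end{pf}

\begin{defin}
Let $W,W'\in\W$ have the same apex in $\R^2$. We write $W\rhd W'$ if the
second side of $W$ and the first side of $W'$ lie on the same line. These two
rays may be equal or opposite.
\end{defin}

\section{Two concentric circles and transversality}\label{sec:circles}

For $i=1,2$ let $C_i\subset\R^2$ be the circle of radius $i$ around the
origin $O$, and let $\rho_i$ be the uniform mass on $C_i$.

\begin{prop}\label{prop:center}
Every balanced measure on $Z(\rho_1,\rho_2)$ is concentrated on sectors with
apex $O$.
\end{prop}

\begin{pf}
We claim that a sector $W\in Z(\rho_1,\rho_2)$ containing $O$ has apex $O$.
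If its angle were at least $\pi$, it would contain a closed half-plane
containing $O$, and $\rho_1(W)\ge\frac12$. So the angle is in $(0,\pi)$ and
$W$ is the intersection of two hemispheres,
\[
W\cap\R^2=\{z\mid\langle z,n_j\rangle\le b_j,\ j=1,2\},\qquad
b_j\ge0,\quad (n_j,b_j)\neq0 .
\]
If $b_1=b_2=0$, the apex is $O$. Suppose instead that, say, $b_1>0$. Let $I$
be the unit circle if $b_2>0$, and its open half $\{\langle u,n_2\rangle<0\}$
if $b_2=0$. On the connected set $I$ consider the continuous function
$q(u)=\max\{\langle u,n_j\rangle/b_j\mid b_j>0\}$. Then
$\rho_i(W)=\rho_1\{u\in I\mid q(u)\le1/i\}$. Since $0<a<\frac12$, the
function $q$ takes on $I$ a value $\le\frac12$ and a value $>1$. Hence
$\{\frac12<q<1\}$ is a nonempty open subset of $I$, and
$\rho_1(W)>\rho_2(W)$. This contradiction proves the claim.

Let $\lambda_r$ be the uniform mass on the disc of radius $r$ around $O$, and
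let $W\in Z(\rho_1,\rho_2)$. If the apex of $W$ is $O$, then
$\lambda_r(W)=a$. Otherwise $\lambda_r(W)=0$ for small $r$, by the claim. Now
let $r\to0$ in the identity $\int\lambda_r(W)\,dm=a$.
\end{pf}

Fix an open interval $\Theta\ni2\pi a$ contained in $(0,\frac\pi2)$ or in
$(\frac\pi2,\pi)$. Fix a closed disc $D$ around $O$, of radius less than $1$
and so small that every sector with apex in $D$ and $\rho_1$-measure $a$ has
its angle in $\Theta$. Let $\W_D\subset\W$ be the set of sectors with apex in
$D$. Put
\[
\varepsilon_0:=\textstyle\frac1{200},\qquad
\|\mu-\mu'\|:=\sup_{W\in\W}|\mu(W)-\mu'(W)| .
\]

\begin{cor}\label{cor:near}
There is $\kappa>0$ such that for all planar masses $\mu_1,\mu_2$ with
$\|\mu_i-\rho_i\|<\kappa$,
\begin{itemize}
\item[\rm(i)] every sector in $Z(\mu_1,\mu_2)\cap\W_D$ has its angle in
$\Theta$;
\item[\rm(ii)] $m(\W_D)\ge1-\varepsilon_0$ for every balanced $m$ on
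$Z(\mu_1,\mu_2)$.
\end{itemize}
\end{cor}

\begin{pf}
Take a sequence of counterexamples with $\kappa\to0$ and pass to a convergent
subsequence. In case (i) the limit is a sector contradicting the choice of
$D$. In case (ii) it is a balanced measure on $Z(\rho_1,\rho_2)$ giving mass
at least $\varepsilon_0$ to sectors with apex outside the interior of $D$,
which contradicts Proposition~\ref{prop:center}.
\end{pf}

The rest of the negative argument concerns the following subset of
$Z=Z(\mu_1,\mu_2)$:
\[
T(\mu_1,\mu_2):=\{W\in Z\cap\W_D\mid W'\rhd W\rhd W''
\mbox{ for some } W',W''\in Z\}.
\]

\begin{prop}\label{prop:generic}
There are masses $\mu_1$ on $C_1$ and $\mu_2$ on $C_2$, with smooth positive
densities with respect to arc length and with $\|\mu_i-\rho_i\|<\kappa/2$,
such that $m(T(\mu_1,\mu_2))=0$ for every balanced $m$ on $Z(\mu_1,\mu_2)$.
\end{prop}

\begin{pf}
In terms of the polar angle $\phi$ on $C_i$ put
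$d\mu_i=(\frac1{2\pi}+F_i'(\phi))\,d\phi$, where $F_1,F_2$ are real
trigonometric polynomials of degree at most $4$. The pair $F=(F_1,F_2)$
ranges over an open ball around $0$ on which the densities are positive and
$\|\mu_i-\rho_i\|<\kappa/2$. If $W$ has its apex inside $C_1$, and its first
and second side meet $C_i$ at $\phi_i^-$ and $\phi_i^+$, then
\begin{equation}\label{eqn:F}
\mu_i(W)=\rho_i(W)+F_i(\phi_i^+)-F_i(\phi_i^-).
\end{equation}

Consider $k\le4$ distinct sectors $W_1,\ldots,W_k$, with angles in $(0,2\pi)$
and a common apex $x$ inside $C_1$, whose sides lie on exactly $r$ lines.
Such a tuple is described by $x$, by directions $\theta_1,\ldots,\theta_r$ of
the lines, and by one of finitely many {\em patterns} recording which of the
$2r$ rays serves as which side. For a fixed pattern, $(x,\theta)$ ranges over
an open subset of $\R^{r+2}$, and we have the smooth map
\[
\Phi(x,\theta,F):=(\mu_i(W_j))_{i\le2,\,j\le k}\in\R^{2k}.
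\]

We check that $(a,\ldots,a)$ is a regular value of $\Phi$. At a point of its
preimage, form the directed graph whose vertices are the rays occurring as
sides, with an edge from the first to the second side of each $W_j$. A sector
with apex $x$ and $\mu_1$-measure $a$ is determined by its first side, and
also by its second side. So all in-degrees and out-degrees are at most $1$,
and any cycle in the graph is a directed cycle. The $j\le4$ sectors of a
directed cycle would cover $C_1$ an integer number of times, giving
$ja\in\Z$, contrary to (\ref{eqn:a}). Hence the graph is a forest. Its
vertices meet $C_i$ in at most $8$ distinct points, at which a trigonometric
polynomial of degree at most $4$ can take arbitrary values. On a forest the
differences along the edges are then arbitrary too. By (\ref{eqn:F}), the
derivative of $\Phi$ with respect to $F$ is onto.

By the parametric transversality theorem \cite{GP} we can fix $F$ so that
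$(a,\ldots,a)$ is a regular value of $\Phi(\cdot,\cdot,F)$ for all patterns.
Its preimage is a manifold of dimension $r+2-2k$, empty if this number is
negative. Therefore, among tuples of distinct sectors in $Z\cap\W_D$ with a
common apex,
\begin{itemize}
\item[(a)] only countably many triples have their sides on at most $4$ lines;
\item[(b)] no triple has its sides on at most $3$ lines;
\item[(c)] no quadruple has its sides on at most $5$ lines.
\end{itemize}

Let $W_1\rhd W_2\rhd\cdots$ be a chain in $Z\cap\W_D$, and let
$\ell_j,\ell_{j+1}$ be the lines carrying the first and the second side of
$W_j$. By Corollary~\ref{cor:near}(i), $\ell_{j+1}$ arises from $\ell_j$ by a
rotation through an angle in $\Theta$. Neither $\Theta$ nor $\Theta+\Theta$
meets $\pi\Z$. So any three consecutive lines are distinct, and hence so are
any three consecutive sectors. By (a), the set $T=T(\mu_1,\mu_2)$ is
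countable. Moreover no chain has four terms, since $W_4=W_1$ is excluded by
(b) and $W_4\ne W_1$ by (c).

If $m(T)>0$ for a balanced $m$ on $Z$, then some $W_1\in T$ is an atom of
$m$. By Proposition~\ref{prop:line}, with $E$ consisting of the apex of
$W_1$, the set $\{W\in Z\mid W_1\rhd W\}$ has positive measure. It has at
most two elements, so it contains an atom $W_2$. Repeating this twice we
obtain a chain with four terms, a contradiction.
\end{pf}

\section{Concentration on finitely many lines}\label{sec:lines}

We now show that ${\bf H}_a$ forces the opposite conclusion. The idea is to
move almost all of $\mu_1$ and $\mu_2$ close to finite sets. Most sides then
have to pass near a point of each set, so they lie near finitely many lines,
where Proposition~\ref{prop:line} applies. The device of a staircase function
whose exceptional intervals have five disjoint translates is borrowed from
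the proof of Kolmogorov's superposition theorem \cite{Kol}.

\begin{prop}\label{prop:concentrate}
Assume ${\bf H}_a$. Let $\mu_i$ be masses on $C_i$ with continuous positive
densities and $\|\mu_i-\rho_i\|<\kappa/2$. Then there is a balanced measure
$m$ on $Z(\mu_1,\mu_2)$ with $m(T(\mu_1,\mu_2))\ge\frac1{10}$.
\end{prop}

\begin{pf}
{\em Step 1: staircases.} Let $\gamma_i:\R/\Z\to C_i$ be a counterclockwise
homeomorphism carrying Lebesgue measure to $\mu_i$. Fix an integer
$N>8/\kappa$. By (\ref{eqn:a}) there are arbitrarily dense finite sets
$Q\subset\R/\Z$ whose five translates $Q+ja$, $|j|\le2$, are pairwise
disjoint. Thickening such a set, we get a finite union $G$ of disjoint closed
intervals such that
\begin{itemize}
\item the sets $G+ja$, $|j|\le2$, are pairwise disjoint;
\item every component of the complement of $G$ is shorter than $1/N$.
\end{itemize}
Let $g:\R/\Z\to\R/\Z$ be the continuous monotone map of degree one which
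sends each component of the complement of $G$ to its midpoint and is affine
on each component of $G$. For $0<\eta<1$ define
$g_\eta=(1-\eta)g+\eta\,{\rm id}$, using the lift of $g$ closest to the
identity. This is a homeomorphism moving each point by at most $1/(2N)$.

Let $\mu_i^\eta$ be the image of Lebesgue measure under
$\gamma_i\circ g_\eta$. It has no atoms, so it is a planar mass. For any
sector $W$, the set $W\cap C_i$ has at most four boundary points in $C_i$.
It follows that
\begin{equation}\label{eqn:close}
\|\mu_i^\eta-\mu_i\|\le4/N<\kappa/2 .
\end{equation}
By Proposition~\ref{prop:dual} and Corollary~\ref{cor:near}(ii) there is a
balanced measure $m_\eta$ on $Z^\eta:=Z(\mu_1^\eta,\mu_2^\eta)$, and
$m_\eta(\W_D)\ge1-\varepsilon_0$.

\medskip\noindent
{\em Step 2: counting.} For $W\in Z^\eta\cap\W_D$ the set
$(\gamma_i\circ g_\eta)^{-1}(W)$ is an arc $[\tau_i(W),\tau_i(W)+a]$, whose
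endpoints correspond to the two sides of $W$. Let $p_i$ be the image of
$m_\eta|_{\W_D}$ under $\tau_i$. Given a smooth function $\psi$ on $\R/\Z$,
let $\nu$ be the image of $\psi'(t)\,dt$ under $\gamma_i\circ g_\eta$. Then
$\nu(W)=\psi(\tau_i(W)+a)-\psi(\tau_i(W))$ for $W\in Z^\eta\cap\W_D$, and
$|\nu(W)|\le4\max|\psi|$ for every $W$. By (\ref{eqn:signed}),
\[
\Bigl|\int\bigl(\psi(t+a)-\psi(t)\bigr)\,dp_i(t)\Bigr|
\le4\varepsilon_0\max|\psi| .
\]
So the difference between $p_i$ and its translate by $a$ has total variation
norm at most $4\varepsilon_0$. These two measures have the same total mass,
whence $|p_i(E+a)-p_i(E)|\le2\varepsilon_0$ for every Borel set $E$. If $E$
is $G$ or $G-a$, its five translates are disjoint, and therefore
\[
1\ge\sum_{|j|\le2}p_i(E+ja)\ge5p_i(E)-12\varepsilon_0 .
\]
Call $W\in Z^\eta\cap\W_D$ {\em good} if none of the four points $\tau_i(W)$,
$\tau_i(W)+a$, $i=1,2$, lies in $G$. The good sectors have $m_\eta$-measure
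at least
\[
1-\varepsilon_0-\frac45(1+12\varepsilon_0)=\frac{1-53\varepsilon_0}5>\frac1{10}.
\]

\medskip\noindent
{\em Step 3: the limit $\eta\to0$.} Let $P_i\subset C_i$ be the finite image
of the complement of $G$ under $\gamma_i\circ g$. Each side of a good sector
meets $C_i$ at a point whose distance from $P_i$ tends to zero with $\eta$,
uniformly in the sector. Let $m^N$ be a weak limit point of $m_\eta$ as
$\eta\to0$. It is balanced, and by (\ref{eqn:close}) it is supported on the
compact set
\[
Z_N:=\{W\in\W\mid |\mu_i(W)-a|\le4/N,\ i=1,2\}.
\]
Let $Y$ be the set of those $W\in\W_D$ for which each side meets both $P_1$
and $P_2$. The points where the sides cross $C_1$ and $C_2$ depend
continuously on $W\in\W_D$, so Step~2 gives $m^N(Y)\ge\frac1{10}$.

The sides of the sectors in $Y$ lie on the finitely many lines joining a
point of $P_1$ to a point of $P_2$. Let $\ell$ be one of these lines. Let $E$
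be the relatively open set of points of $\ell$ which are not the apex of any
sector in $Z_N$ with first side on $\ell$. By Proposition~\ref{prop:line},
the sectors with apex in $E$ and second side on $\ell$ form an $m^N$-null
set. Since there are only finitely many lines, for almost every $W\in Y$
there is $W''\in Z_N$ with $W\rhd W''$. Exchanging the roles of the sides, we
also get $W'\in Z_N$ with $W'\rhd W$. Thus $m^N(T_N)\ge\frac1{10}$, where
\[
T_N:=\{W\in Z_N\cap\W_D\mid W'\rhd W\rhd W''\mbox{ for some }W',W''\in Z_N\}.
\]

\medskip\noindent
{\em Step 4: the limit $N\to\infty$.} The relation $\rhd$ is closed in
$\W_D\times\W_D$, and the compact sets $Z_N$ decrease to $Z(\mu_1,\mu_2)$.
Hence the sets $T_N$ are compact and decrease to $T(\mu_1,\mu_2)$. A weak
limit point $m$ of the sequence $m^N$ is balanced and supported on
$Z(\mu_1,\mu_2)$. It satisfies $m(T_N)\ge\frac1{10}$ for every $N$, and the
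proposition follows.
\end{pf}

\section{Equivariant maps and $4$-fans}\label{sec:equiv}

Let $\mu$ be a proper mass and let $X_\mu$ be the space of all sectors of
$\mu$-measure $\frac14$, now with apex anywhere on $S^2$. For $W\in X_\mu$
let $RW\in X_\mu$ be the sector with the same apex whose first side is the
second side of $W$. Then $W,RW,R^2W,R^3W$ are the sectors of a $4$-fan, and
$R$ and $\iota$ generate an action of the dihedral group $D_8$ on $X_\mu$.

When $\varphi$ is a second measure, the next proposition is the $4$-fan
theorem of B\'ar\'any and Matou\v sek \cite{BM02}. See \cite{BVZ} for the
associated equivariant problem and \cite{BBD} for general functions on
sectors. We claim no novelty for the underlying topological fact, and include
a proof of the form that we need.

\begin{prop}\label{prop:four}
If $\varphi:X_\mu\to\R$ is continuous and $\varphi\circ\iota=\varphi$, then
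there is $W\in X_\mu$ with
$\varphi(W)=\varphi(RW)=\varphi(R^2W)=\varphi(R^3W)$.
\end{prop}

\begin{pf}
Let $\theta_1<\theta_2<\theta_3<\theta_4<\theta_1+2\pi$ be angular
coordinates, at the apex $x$, of the first sides of $W,RW,R^2W,R^3W$. Let $c$
be the unit tangent vector at $x$ with angular coordinate
$\frac14\sum\theta_j-\frac\pi2$. For fixed $x$ this coordinate is a
continuous, strictly increasing function of $\theta_1$, which gains $2\pi$
when $\theta_1$ does. So $W\mapsto(x,c)$ is a homeomorphism
$X_\mu\to V_2(\R^3)$. The map $R$ replaces the four coordinates by
$\theta_2,\theta_3,\theta_4,\theta_1+2\pi$. The map $\iota$ reverses the
orientation and replaces them by
$-\theta_2,-\theta_1,2\pi-\theta_4,2\pi-\theta_3$. Consequently
\[
R(x,c)=(x,x\times c),\qquad \iota(x,c)=(-x,c),
\]
which is a smooth free action of $D_8$.

The group permutes the functions $\varphi_j=\varphi\circ R^{j-1}$. Hence
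\[
F_\varphi:=(\varphi_1-\varphi_3,\ \varphi_2-\varphi_4,\
\varphi_1-\varphi_2+\varphi_3-\varphi_4)
\]
is equivariant for a linear action of $D_8$ on $\R^3$ which does not depend
on $\varphi$. It is a section of a rank $3$ vector bundle over the closed
$3$-manifold $V_2(\R^3)/D_8$, and we need a zero of it. All transverse
sections have the same number of zeros modulo $2$, so it suffices to exhibit
one with a single zero.

Take $\varphi(x,c)=c_3+c_1c_2$ and write $d=x\times c$. Then
$F_\varphi=2(c_3,\,d_3,\,c_1c_2-d_1d_2)$. The first two coordinates vanish
exactly when $x=\pm e_3$ and $c=(\cos t,\sin t,0)$, and the third then equals
$2\sin2t$. There are eight zeros, forming one orbit. They are transverse,
because $c_3$, $d_3$ and the longitude $t$ of $c$ are local coordinates near
each of them.
\end{pf}

\section{Partitions by $2$-fans}\label{sec:main}

\begin{theo}\label{thm:quarter}
Any three proper masses $\mu_1,\mu_2,\mu_3$ have a common
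$(\frac14,\frac34)$-partition by a $2$-fan.
\end{theo}

\begin{pf}
Suppose that the function
\[
\textstyle
h:X_{\mu_1}\to\mathbb{C},\qquad
h(W)=(\mu_2(W)-\frac14)+i\,(\mu_3(W)-\frac14),
\]
has no zero. The manifold $X_{\mu_1}\cong SO(3)$ is connected and has a
finite fundamental group, so $h=|h|e^{i\varphi}$ for a continuous real
function $\varphi$. Since $h\circ\iota=h$, the function
$\varphi\circ\iota-\varphi$ has values in $2\pi\Z$ and is constant. It
changes sign under $\iota$, so it is zero. Proposition~\ref{prop:four} gives
a $4$-fan on whose sectors $h$ takes four nonzero values with the same
argument. But the four sectors tile the sphere, so these values add up to
zero, a contradiction.
\end{pf}

\begin{theo}\label{thm:main}
For $0<a<1$ the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $a\in\{\frac14,\frac13,\frac12,\frac23,\frac34\}$.
\item[\rm(ii)] $(a,1-a)\in\A_{3,2}$.
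\item[\rm(iii)] Any three masses on $S^2$ have a common $(a,1-a)$-partition
by a $2$-fan.
\item[\rm(iv)] Any three probability measures on $\R^2$ with smooth positive
densities have a common $(a,1-a)$-partition by a $2$-fan, whose center is
allowed to be at infinity.
\end{itemize}
\end{theo}

\begin{pf}
All four statements are symmetric under $a\mapsto1-a$, so let $a\le\frac12$.
The implication (i)$\Rightarrow$(ii) is (\ref{eqn:BM}) together with
Theorem~\ref{thm:quarter}. For (ii)$\Rightarrow$(iii), apply (ii) to the
proper masses $(1-\eta)\mu_j+\eta\omega$, where $\omega$ is the normalized
area. Let $\eta\to0$, choose a convergent sequence of the resulting sectors,
and use ${\bf F}$. Clearly (iii) implies (iv).

Finally, suppose that (iv) holds and (i) does not. Then $a$ satisfies
(\ref{eqn:a}) and ${\bf H}_a$ is true. For the masses $\mu_1,\mu_2$ of
Proposition~\ref{prop:generic}, every balanced measure on $Z(\mu_1,\mu_2)$
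vanishes on $T(\mu_1,\mu_2)$. This contradicts
Proposition~\ref{prop:concentrate}.
\end{pf}

\begin{rem}\label{rem:error}{\rm
We explain the conflict with \cite{Ziv}, in the notation of the proof of
Theorem~6.1 there. The obstruction in $\Omega_1(Q_{4n})$ is induced from the
class of the $1$-manifold $O=(\pi_1\circ f)^{-1}(0)$, on which the group
${\rm Stab}(R_1)\cong\Z/4$ acts, and it is claimed to be nonzero. However,
this group acts on matrices through the permutation $JE$, which leaves the
first column unchanged. So the map $\pi_1\circ f:S^3\to\R^2$ is
$\Z/4$-invariant. The preimage of a generic ray issuing from $0$ is then an
oriented free $\Z/4$-surface with boundary $O$, and the obstruction vanishes.}
\end{rem}

\section{Polynomial counterexamples}\label{sec:poly}

The proof of Theorem~\ref{thm:main} does not display the three measures. For
most $a$ one can write down spherical examples, and this gives an independent
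check that the assertion of \cite{Ziv} fails. Polynomial perturbations of a
symmetric measure were used for other partition problems by Sober\'on
\cite{Sob} and by Mart\'{\i}nez-Sandoval \cite{MS}. The second order
cancellation below is similar to the one in \cite{MS}.

\begin{prop}\label{prop:poly}
Let $0<a<\frac12$, $1/a\notin\Z$, and $k=\lfloor1/a\rfloor$. There are three
masses on $S^2$, with positive polynomial densities of degree at most $2k$,
which have no common $(a,1-a)$-partition by a $2$-fan. In particular, degree
$4$ suffices for $\frac13<a<\frac12$.
\end{prop}

\begin{pf}
Put $b=\pi a$, $A=\cos kb\,\sin b$ and $B=\sin kb\,\cos b$. From $0<1-ka<a$
we get $0<|\tan kb|<\tan b$. Hence $A^2>B^2>0$ and $\sin2kb\ne0$.

The first mass is the normalized area $\omega$. A sector of $\omega$-measure
$a$ is the set
\[
\{(c\cos v+y\sin v)\sin u+x\cos u\mid 0\le u\le\pi,\ |v|\le b\}
\]
for a positive orthonormal frame $(c,y,x)$. Write $Mf$ for the mean of $f$
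over this set. Let $s=c_3$, $t=y_3$, and let $\zeta=z_1+iz_2$ for $z\in S^2$.
Set $w=e^{iv}\sin u$ and
\[
I_n=\frac12\int_0^\pi\sin^{n+1}u\,du,\qquad S_n=\frac{\sin nb}{nb},
\qquad\mbox{so that}\quad Mw^n=I_nS_n .
\]
Direct integration gives $Mz_3=I_1S_1s$ and
$M(\frac13-z_3^2)=\frac13S_2(t^2-s^2)$.

Suppose that $x$ is near $e_3$. Let $\theta$ be the longitude of $c$, and put
$\xi=s+it$. On the sector we have, uniformly in $\theta$,
\[
\zeta=e^{i\theta}(w-\xi\cos u)+O(|\xi|^2),\qquad
z_3=\cos u+{\rm Re}(\bar\xi w)+O(|\xi|^2).
\]
Thus $M\zeta^n=I_nS_ne^{in\theta}+O(|\xi|)$. Using
$I_{k-1}-I_{k+1}=I_{k+1}/(k+1)$, we also find that, up to $O(|\xi|^2)$,
\begin{align*}
e^{-ik\theta}M(z_3\zeta^k)
&=\tfrac12I_{k+1}(S_{k+1}\bar\xi+S_{k-1}\xi)-k(I_{k-1}-I_{k+1})S_{k-1}\xi\\
&=\frac{I_{k+1}}{(k+1)b}\,(As-iBt).
\end{align*}
Therefore suitable constant multiples $f_1,\ldots,f_5$ of the polynomials
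$z_3$, $\frac13-z_3^2$, ${\rm Re}\,\zeta^k$, ${\rm Re}\,\zeta^{2k}$,
$z_3\,{\rm Re}\,\zeta^k$ satisfy $Mf_1=s$ and $Mf_2=t^2-s^2$ for all frames,
and, for $x$ near $e_3$,
\begin{gather*}
Mf_3=\cos k\theta+O(|\xi|),\qquad Mf_4=\cos2k\theta+O(|\xi|),\\
Mf_5=As\cos k\theta+Bt\sin k\theta+O(|\xi|^2).
\end{gather*}
Each $f_j$ has integral zero over $S^2$. For small $\varepsilon>0$ define
\[
g=f_1-\varepsilon Af_3,\qquad
h=f_2+2\varepsilon f_5-\tfrac12\varepsilon^2(A^2+B^2)f_4 .
\]

Suppose that $Mg=Mh=0$ for some frame. Then $s=O(\varepsilon)$ and
$t^2=O(\varepsilon)$, so $x$ is near $\pm e_3$. The frame $(c,-y,-x)$
describes the same set, so we may assume that $x$ is near $e_3$. Now $Mh=0$
gives $t^2=O(\varepsilon^2+\varepsilon|t|)$, whence $\xi=O(\varepsilon)$.
Then $Mg=0$ gives $s=\varepsilon A\cos k\theta+O(\varepsilon^2)$, and
substitution yields
\[
Mh=(t+\varepsilon B\sin k\theta)^2+\tfrac12\varepsilon^2(A^2-B^2)
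+O(\varepsilon^3).
\]
For small $\varepsilon$ this is positive, a contradiction. Fix such an
$\varepsilon$. For small $\eta>0$ the masses $\omega$, $(1+\eta g)\,\omega$
and $(1+\eta h)\,\omega$ have the required properties.
\end{pf}

\end{document}
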